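# Classifying the Dependency Patterns of DQBFs in CNF by Quantifier Localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a dependency quantified Boolean formula (DQBF), every existential variable comes with the set of universal variables it may read. For matrices in conjunctive normal form (CNF), satisfiability was known to be NEXP-complete with six existential variables, while its complexity with three, four or five was open. We show that three variables suffice. This is one case of a complete classification: for every fixed pattern in which the dependency sets may overlap, the problem is in L or is complete for NL, a level of the polynomial hierarchy, PSPACE or NEXP. The class can be read off the pattern in polynomial time. The upper bounds below NEXP come from quantifier localization followed by local quantifier elimination, and the lower bounds show that this method reaches the right class whenever the problem is not NEXP-complete.

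## 1. Introduction

Propositional satisfiability and quantified Boolean formulas (QBFs) are the standard target languages for problems in NP and PSPACE. When several decisions must be made on the basis of different partial observations, a linear quantifier prefix is no longer adequate. Dependency quantified Boolean formulas (DQBFs) replace it by one explicit dependency set per existential variable. Their satisfiability problem is NEXP-complete [1], and they are used for checking incomplete circuits [2] and for controller synthesis [3].

It is natural to ask which arrangements of dependency sets cause this complexity. Consider the prefix

$$\forall x_1\forall x_2\forall x_3\;\exists y_1(x_1,x_2)\,\exists y_2(x_2,x_3)\,\exists y_3(x_3,x_1).$$

The clause $y_1\lor y_2$ is harmless. Once $x_2$ is fixed, its literals read different universal variables, so the clause says $\forall x_2\,((\forall x_1\,y_1)\lor(\forall x_3\,y_2))$. The clause $y_1\lor y_2\lor y_3$ cannot be taken apart in this way. We will see that this prefix is NEXP-complete for CNF matrices when each $x_i$ is replaced by a vector of variables.

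Fung and Tan [4] studied DQBFs with a fixed number $k$ of existential variables. For unrestricted matrices they proved PSPACE-completeness for $k=2$ and NEXP-completeness for $k=3$. These results do not carry over to CNF, the usual input format of solvers, because the translation into CNF adds existential variables. Cheng, Fung, Jiang, Slivovsky and Tan [5] therefore examined CNF matrices separately. Their results range from NL-completeness for two variables with disjoint dependency sets to NEXP-completeness for $k=6$. The exact complexity for $k=3,4,5$ remained open. For unbounded $k$, Scholl et al. [6] showed that pairwise equal or disjoint dependency sets lead to a $\Sigma_3^p$-complete problem. Classifications of partially ordered prefixes are known in first-order logic [7, 8], but they concern the evaluation of a fixed sentence on an input structure.

Our main tool is the approach of Ge-Ernst, Scholl, Síč and Wimmer [9], who extended quantifier trees [10] from QBFs to DQBFs. They move quantifiers into the matrix as far as the dependency sets permit. They then eliminate an existential variable if everything in its subformula is determined by its dependency set. We apply these two steps to clauses. To remain in CNF, we name localized disjuncts by fresh variables. This is Rabe's fork extension [11], which was also used for the upper bound in [6]. Like Tentrup and Rabe [12], we work with the dependency sets and their intersections.

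In this paper we determine the complexity of DQBF in CNF for *every* fixed pattern of dependency sets. There are exactly two obstructions that make a pattern NEXP-complete: a cyclic one, as in the example, and a local one, which we call a wild junction. Without them, localization produces a tree-shaped prefix, and the shape of the tree determines the complexity. As a consequence, the cases $k=3,4,5$ are all NEXP-complete. Our reductions use universal variables as addresses, so that one existential variable stands for many, in the spirit of [4, 5]. The reduction for cyclic patterns also defines equality of words one bit at a time, a technique familiar from lower bounds for logic programs [13]. What is new there is that the induction is routed around the cycle, since a clause can access each Skolem function only once.

Section 2 fixes notation. Section 3 introduces patterns and states the classification. Sections 4 and 5 prove the upper and the lower bounds, and Section 6 concludes. Four technical proofs are given in the appendices.

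## 2. Preliminaries

A clause is a set of literals. It is *tautological* if it contains a variable together with its negation. Two sets are *incomparable* if neither contains the other, and a *chain* is a family without incomparable members.

**Definition 1 (DQBF).** A DQBF has the form $\forall X\,\exists y_1(H_1)\dots\exists y_k(H_k):\varphi$, where $H_i\subseteq X$ and the *matrix* $\varphi$ is a propositional formula over $X\cup\{y_1,\dots,y_k\}$. It is *true*, or *satisfiable*, if there are *Skolem functions* $s_i:\{0,1\}^{H_i}\to\{0,1\}$ whose substitution for the $y_i$ makes $\varphi$ hold under all assignments to $X$.

Completeness refers to polynomial-time many-one reductions, and to logspace reductions in the case of NL. We use Savitch's theorem and the NL-completeness of 2-SAT [14]. We also use that QBF with $j\ge1$ alternating quantifier blocks is $\Sigma_j^p$-complete if the first block is existential and $\Pi_j^p$-complete if it is universal. The matrix may be taken in CNF if the last block is existential, and in DNF otherwise [15, 16].

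**Definition 2 (Crown).** A *crown* in a family of sets consists of distinct elements $a_0,\dots,a_{m-1}$ with $m\ge3$ and members $E_0,\dots,E_{m-1}$ such that

$$E_i\cap\{a_0,\dots,a_{m-1}\}=\{a_i,a_{i+1}\}\qquad\text{(indices modulo }m).$$

Crown-free families are also called totally balanced or $\beta$-acyclic. The definition is symmetric in elements and sets, so the nest point theorem has the following dual form.

**Theorem 1 ([17, 18]).** Every nonempty finite crown-free family $\mathcal M$ of finite sets has a member $E$ such that $\{E\cap E' : E'\in\mathcal M\}$ is a chain.

## 3. Dependency Patterns

### 3.1. Definitions and Classification

A pattern fixes the existential variables and the way their dependency sets overlap. It leaves the number of universal variables open.

**Definition 3 (Pattern).** A *pattern* $\mathcal P$ consists of a finite set $A$ of *blocks*, a finite nonempty set $Y$ of variables, and a *scope* $D_y\subseteq A$ for each $y\in Y$.

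An *instance* of $\mathcal P$ consists of disjoint, possibly empty sets $X_a$ of universal variables, one for each $a\in A$, and a CNF $\varphi$. Writing $X_E=\bigcup_{a\in E}X_a$, it denotes the DQBF

$$\forall X_A\ \bigl(\exists y(X_{D_y})\bigr)_{y\in Y}:\varphi .$$

$\mathrm{DQBF}(\mathcal P)$ is the problem of deciding whether an instance is true. A crown of $\mathcal P$ is a crown in the family of its scopes.

We call two variables incomparable if their scopes are incomparable.

**Definition 4 (Junction).** A *junction* is a set $S=D_p\cap D_q$, possibly empty, where $p,q\in Y$ are incomparable. The *trace* of $y$ on $S$ is $D_y\cap S$. The graph $G_S$ has vertex set $Y$, and two variables are adjacent if their traces on $S$ are incomparable. The junction $S$ is

- *linear* if $G_S$ has no edge;
- *tame* if all vertices of $G_S$ have degree at most 1, and $D_u\subseteq S$ for every vertex $u$ of degree 1;
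- *wild* if it is not tame.

Every linear junction is tame.

**Definition 5 (Height).** Let $S$ be a junction that is maximal under inclusion. We put $h(S)=0$ if there is exactly one unordered pair of incomparable variables $p,q$ with $D_p\cap D_q=S$, and $h(S)=1$ otherwise. For every other junction,

$$h(S)=2+\max\{h(S') : S'\supsetneq S\text{ is a junction}\}.$$

**Theorem 2 (Classification).** Let $\mathcal P$ be a pattern.

(a) If $\mathcal P$ has a crown or a wild junction, then $\mathrm{DQBF}(\mathcal P)$ is NEXP-complete.

(b) If $\mathcal P$ is crown-free, all junctions are tame, and some junction is not linear, then $\mathrm{DQBF}(\mathcal P)$ is PSPACE-complete.

(c) Suppose that $\mathcal P$ is crown-free, has a junction, and all junctions are linear. Then there is a least junction $S_{\min}$. With $h=h(S_{\min})$, the problem $\mathrm{DQBF}(\mathcal P)$ is

- $\Pi^p_{h+1}$-complete if $S_{\min}\neq\emptyset$,
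- $\Sigma^p_h$-complete if $S_{\min}=\emptyset$ and $h\ge1$,
- NL-complete if $S_{\min}=\emptyset$ and $h=0$.

(d) If $\mathcal P$ has no junction, then $\mathrm{DQBF}(\mathcal P)$ is in L.

Crown-freeness can be tested in polynomial time [18], and so can the remaining conditions.

**Corollary 1.** For every $k\ge3$, satisfiability of DQBFs with a CNF matrix and $k$ existential variables is NEXP-complete.

*Proof.* Apply Theorem 2(a) to the scopes $\{a,b\},\{b,c\},\{c,a\}$, and add unused variables if $k>3$. Membership in NEXP holds for all DQBFs [1]. ∎

Grouping universal variables by the set of existential variables that read them turns every CNF formula with $k$ existential variables into an instance of one fixed pattern. Theorem 2 thus gives membership in L for $k=1$ and coNP-completeness for $k=2$. We claim no novelty for these two cases or for patterns with disjoint scopes; see [5].

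**Example 1.** The table lists one scope per existential variable, each written as a word.

| Scopes | Reason | Complete for |
|---|---|---|
| $a,\ b,\ ab$ | $S_{\min}=\emptyset$, $h=0$ | NL |
| $sa,\ sb$ | $S_{\min}=\{s\}$, $h=0$ | coNP |
| $a,\ b,\ c$ | $S_{\min}=\emptyset$, $h=1$ | NP |
| $a,\ bc,\ bd$ | $S_{\min}=\emptyset$, $h=2$ | $\Sigma_2^p$ |
| $sa,\ sbc,\ sbd$ | $S_{\min}=\{s\}$, $h=2$ | $\Pi_3^p$ |
| $ab,\ bc,\ ca$ | crown | NEXP |
| $a,\ b,\ abc,\ abd$ | $\{a,b\}$ is tame but not linear | PSPACE |
| $a,\ a,\ b,\ abc,\ abd$ | $\{a,b\}$ is wild | NEXP |
| $ae,\ b,\ abc,\ abd$ | $\{a,b\}$ is wild | NEXP |

Each of the last two rows violates just one of the two conditions for tameness.

**Remark 1.** Every level of the polynomial hierarchy occurs. For $1\le i<r$, take one variable that reads blocks $b_1,\dots,b_{i-1}$. Add two or three variables that read $b_1,\dots,b_{r-1}$, and give every variable a private block. Then $S_{\min}=\emptyset$, and $h$ is $2r-2$ or $2r-1$, respectively. A further block read by all variables changes the class to $\Pi^p_{h+1}$.

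### 3.2. The Structure of Crown-Free Patterns

Let $\mathcal L$ be the family of all scopes and all junctions of $\mathcal P$. Let $\mathcal K$ consist of the members of $\mathcal L$ that are contained in some junction.

**Lemma 1.** Let $\mathcal P$ be crown-free.

(i) $\mathcal L$ is closed under intersection, and the intersection of two incomparable members is a junction.

(ii) Every $\mathcal M\subseteq\mathcal L$ with $|\mathcal M|\ge2$ has distinct members $E,E'$ such that $E\cap E''\subseteq E'$ for all $E''\in\mathcal M\setminus\{E\}$.

(iii) Let $p,q$ be incomparable and $S=D_p\cap D_q$. If $S\not\subseteq D_u$, then $D_u\cap D_p\subseteq S$ or $D_u\cap D_q\subseteq S$.

The proof is in Appendix A. By (i), junctions are closed under intersection, which gives the least junction in Theorem 2(c).

Two variables are *twins* if they are adjacent in $G_S$ for some junction $S$.

**Lemma 2.** Let $\mathcal P$ be crown-free, and let all its junctions be tame.

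(i) Two incomparable members of $\mathcal L$ that lie in a common junction are the scopes of twins.

(ii) Let $u,v$ be twins. Then $v$ is the only twin of $u$, no other variable has scope $D_u$, and $D_u$ is not a junction. Every $E\in\mathcal L\setminus\{D_u,D_v\}$ is contained in both or neither of $D_u,D_v$, and contains both or neither of them.

The proof is in Appendix B.

Assume the hypotheses of Lemma 2 and $\mathcal K\ne\emptyset$. Partition $\mathcal K$ into *nodes*: one node $\{D_u,D_v\}$ for each pair of twins, and singletons otherwise. By Lemma 2(ii), inclusion induces a partial order on the nodes. By Lemma 2(i), the predecessors of a node are linearly ordered. By Lemma 1(i), $\mathcal K$ has a least member. Hence the nodes form a rooted tree, the *quantifier tree* of $\mathcal P$. Its leaves are the maximal junctions. If all junctions are linear, all nodes are singletons.

## 4. Upper Bounds by Quantifier Localization

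In this section $\mathcal P$ is a fixed crown-free pattern. We first give three transformation rules, then combine them into a normalization algorithm, and finally evaluate its output along the quantifier tree.

### 4.1. Splitting and Elimination

Intermediate formulas may have existential variables outside $Y$, which we call *registers*. A register $r$ has a scope $D_r\subseteq A$ and dependency set $X_{D_r}$.

A literal is *determined by* $E\subseteq A$ if its variable belongs to $X_E$ or is existential with scope contained in $E$. A clause is determined by $E$ if all its literals are. It is *local at* $E$ if, in addition, it contains an existential variable with scope exactly $E$.

**Lemma 3.** Each of the following steps preserves the truth value.

(a) *Reduction.* In a non-tautological clause, delete a universal literal whose block lies in the scope of no existential variable of the clause.

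(b) *Splitting.* Let $C_1$ be determined by $E$ and $C_2$ by $U$. Replace the clause $C_1\lor C_2$ by $C_1\lor r$ and $C_2\lor\neg r$, where $r$ is a fresh register with scope $E\cap U$.

(c) *Elimination.* Suppose that all clauses containing $y$ or $\neg y$ are non-tautological and determined by $D_y$. Replace them by all their resolvents on $y$, and remove $y$ from the prefix.

Rule (a) is universal reduction [19]. Rule (b) moves the universal quantifiers outside $E\cap U$ into the two disjuncts and names the result [9, 11]. Rule (c) is the local elimination of [9], written for clauses as in [20]. We include the short proofs.

*Proof.* (a) If an assignment falsifies the shortened clause, we can also falsify the deleted literal without changing any other literal of the clause.

(b) The new clauses imply the old one. Conversely, fix Skolem functions for the old formula. For an assignment $\sigma$ to $X_{E\cap U}$, let $r(\sigma)=1$ iff some extension of $\sigma$ to $X_E$ falsifies $C_1$. Then $C_1\lor r$ always holds. If $r(\sigma)=1$, the falsifying extension can be combined with any extension of $\sigma$ to $X_U$, so all of the latter satisfy $C_2$.

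(c) Write the clauses in question as $(\varphi_0\lor y)\land(\varphi_1\lor\neg y)$. The resolvents express $\varphi_0\lor\varphi_1$, which follows from these clauses. Conversely, given Skolem functions for the new formula, let $y$ be the value of $\varphi_1$. This is a function of $X_{D_y}$, and it satisfies the removed clauses. ∎

### 4.2. Normalization

The procedure *Localize* deletes tautological clauses and applies reduction exhaustively. It then treats each clause $C$ as follows.

Let $\mathcal M$ be the set of maximal scopes among the existential variables of $C$. If $|\mathcal M|\le1$, then $C$ is empty or local, and we stop. Otherwise choose $E,E'$ by Lemma 1(ii), and let $U$ be the union of $\mathcal M\setminus\{E\}$. Let $C_1$ consist of the literals determined by $E$, and let $C_2$ consist of the others. Since $C$ is reduced, $C_2$ is determined by $U$. We split $C$ accordingly.

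The new register has scope $E\cap U=E\cap E'$, which is a junction by Lemma 1(i). The clause $C_1\lor r$ is local at $E$. The clause $C_2\lor\neg r$ is reduced and its maximal scopes are $\mathcal M\setminus\{E\}$, so we continue with it. Thus $C$ is replaced by at most $|\mathcal L|$ clauses.

Call $y\in Y$ *removable* if $D_y$ is contained in no junction.

**Algorithm 1: Normalize**

```
Input: an instance ψ of a crown-free pattern
1  ψ := Localize(ψ)
2  for each removable y, in order of non-increasing |D_y|, do
3      eliminate y from ψ by Lemma 3(c)
4      ψ := Localize(ψ)
5  return ψ
```

**Lemma 4.** Algorithm 1 preserves the truth value and can be carried out in logarithmic space. In its output, every clause is empty or local at a member of $\mathcal K$, and the scope of every register is a junction.

*Proof.* We check that Line 3 is applicable. A clause containing $y$ or $\neg y$ is local at the scope $E\supseteq D_y$ of one of its variables. That variable is not a register, because $D_y$ lies in no junction. If $E\ne D_y$, it is a removable variable with a larger scope, and has already been eliminated. Hence $E=D_y$.

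At the end only registers and non-removable variables remain, and their scopes are in $\mathcal K$.

An elimination step enumerates pairs of clauses. The choices made when splitting a clause depend only on the set of scopes occurring in it, which is information of constant size. Registers can be named by the round, the clause and the number of the split. So the algorithm is a composition of at most $2|Y|+1$ logspace transformations. ∎

**Example 2.** Consider $\forall x\forall x'\,\exists p(x)\,\exists q(x'):(x\lor p\lor q)\land(x'\lor\neg q)\land\neg p$. The only junction is $\emptyset$, and both $p$ and $q$ are removable. Splitting turns the first clause into $x\lor p\lor r$ and $q\lor\neg r$, with $r$ of empty scope. Eliminating $p$ gives $x\lor r$, which reduces to $r$. Eliminating $q$ gives $x'\lor\neg r$, which reduces to $\neg r$. The formula is false.

Junctions of height 0 need a sharper statement.

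**Lemma 5.** Let $S$ be a junction with $h(S)=0$. Every clause in the output of Algorithm 1 has at most two literals of registers with scope $S$.

The proof follows a counting invariant through the algorithm and is given in Appendix C.

### 4.3. Evaluating the Quantifier Tree

**Theorem 3.** The upper bounds in Theorem 2 hold.

*Proof.* Case (a) follows from [1]. In the other cases we run Algorithm 1 and reject if its output $\psi$ has an empty clause. In case (d) we have $\mathcal K=\emptyset$, so no other clauses remain and we are done.

In cases (b) and (c), attach each existential variable of $\psi$ to the node containing its scope. Attach each clause to the node containing the set at which it is local. A clause then mentions only existential variables at its own node and at ancestors of that node.

Let $U_N$ be the union of the members of a node $N$. Let $U_N^-$ be the corresponding set for its parent, or $\emptyset$ if $N$ is the root. A *context* $\rho$ for $N$ assigns values to $X_{U_N^-}$ and to the existential variables at proper ancestors of $N$. Let $\psi_N[\rho]$ be the DQBF formed by the clauses and existential variables in the subtree of $N$, with $\rho$ substituted. For the root this is $\psi$.

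The formula $\psi_N[\rho]$ is true iff there are Skolem functions for the variables at $N$ such that the following holds for every assignment $\mu$ to $X_{U_N\setminus U_N^-}$, where $\nu$ denotes the values of these functions under $\mu$:

$$\rho\cup\mu\cup\nu\text{ satisfies the clauses at }N,\text{ and }\psi_{N'}[\rho\cup\mu\cup\nu]\text{ is true for every child }N'.\tag{1}$$

Indeed, every variable at a proper descendant of $N$ depends on all of $X_{U_N}$, so its Skolem function can be chosen separately for each $\mu$. The subtrees of different children share no unassigned existential variable, and universal quantifiers distribute over their conjunction.

If $N$ is a singleton, its own variables also depend on all of $X_{U_N}$. The condition then becomes

$$\forall\mu\ \exists\nu:\ (1).\tag{2}$$

*Case (b).* We show, from the leaves to the root, that the truth of $\psi_N[\rho]$ is decidable in polynomial space. For singletons this follows from (2).

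At a node $\{D_u,D_v\}$, the only variables are $u$ and $v$, by Lemmas 2(ii) and 4. Each pair $(\mu,\nu)$ that violates (1) forbids one combination of values for one entry of the truth table of $u$ and one entry of the truth table of $v$. The condition is therefore a 2-SAT instance of exponential size. By induction, the edges of its implication graph can be recognized in polynomial space. Savitch's algorithm then decides satisfiability in polynomial space. The tree has constant size, so the claim follows.

*Case (c).* All nodes are singletons, and we identify them with the members of $\mathcal K$. Put

$$\hat h(E)=\max\{h(S): S\supseteq E\text{ is a junction}\}.$$

For a junction $E$ we have $\hat h(E)=h(E)$. We show that the truth of $\psi_E[\rho]$ is in $\Pi^p_{\hat h(E)+1}$. If $E$ is a junction, we show moreover that the inner condition "$\exists\nu:(1)$" is in $\Sigma^p_{h(E)}$, where $\Sigma_0^p=\mathrm P$. For junctions, the second claim implies the first by (2).

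- Let $E$ be a maximal junction. It has no children, so the inner condition is in NP. If $h(E)=0$, try all values of the at most $|Y|$ variables from $Y$ at $E$. By Lemma 5, each choice leaves a 2-SAT instance.
- Let $E$ be a non-maximal junction. Every child $E'$ has $\hat h(E')\le h(E)-2$. So (1) is in $\Pi^p_{h(E)-1}$, and the inner condition is in $\Sigma^p_{h(E)}$.
- Let $E$ be no junction. It carries no registers, so $\exists\nu$ is a disjunction of at most $2^{|Y|}$ cases. Every child $E'$ has $\hat h(E')\le\hat h(E)$. The class $\Pi^p_{\hat h(E)+1}$ is closed under finite unions, finite intersections and universal quantification.

The root has $\hat h=h(S_{\min})=h$, which gives membership in $\Pi^p_{h+1}$. If $S_{\min}=\emptyset$, the root is $S_{\min}$ and $\mu$ is empty, which gives membership in $\Sigma^p_h$. If moreover $h=0$, we have reduced the instance in logarithmic space to a disjunction of constantly many 2-SAT instances, so the problem is in NL. ∎

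## 5. Lower Bounds

Our reductions use some universal variables to encode *labels* in binary. The statement that certain blocks hold certain labels is a conjunction of literals. So for any clause $C$, "if these blocks hold these labels, then $C$" is again a single clause. We call the premise its *guard*.

### 5.1. Two Table Problems

**Definition 6 (Table problems).** An instance of 3-TABLE consists of two vectors $\alpha,\beta$ of $n\ge1$ Boolean variables each and a nonempty list of *rules* $(\gamma,\sigma_1,\sigma_2,\sigma_3)$. Here $\gamma$ is a CNF over $\alpha,\beta$, and $\sigma_i\in\{0,1\}$. A *solution* is a triple of functions $f_1,f_2,g:\{0,1\}^n\to\{0,1\}$ such that

$$\gamma(\alpha,\beta)\ \land\ f_1(\alpha)=\sigma_1\ \land\ f_2(\alpha)=\sigma_2\ \land\ g(\beta)=\sigma_3$$

is false for all rules and all values of $\alpha,\beta$. The question is whether a solution exists. The problem 2-TABLE is defined in the same way without $f_2$ and $\sigma_2$.

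**Lemma 6.** 2-TABLE is PSPACE-hard, and 3-TABLE is NEXP-hard.

This is a variant of results in [4, 5]. Appendix D proves the form needed here.

### 5.2. Crowns

**Theorem 4.** If $\mathcal P$ has a crown, then $\mathrm{DQBF}(\mathcal P)$ is NEXP-hard.

The construction first makes every edge of the crown test two words for equality. The two edges at one block can then pass information back and forth, while the rest of the crown ensures that they refer to the same words.

*Proof.* Let the crown have blocks $a_0,\dots,a_{m-1}$ and variables $y_0,\dots,y_{m-1}$, where $y_i$ reads $a_i$ and $a_{i+1}$. All other blocks are left empty, and all other variables are unused. We reduce from 3-TABLE.

Block $a_i$ holds a label and a word $w_i\in\{0,1\}^n$. There are three kinds of labels:

- the *numbers* $0,\dots,n$, where the number $d$ has *rank* $d$;
- *states*, of rank $n$, where each rule with $\gamma=\kappa_1\land\dots\land\kappa_t$ has its own states $\lambda_0,\dots,\lambda_t$;
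- four *special* labels $*,\circ,\#_1,\#_2$.

Numbers and states are called *ordinary*. We write $y_i[\lambda,\lambda'](w,w')$ for the value of $y_i$ when $a_i$ holds $(\lambda,w)$ and $a_{i+1}$ holds $(\lambda',w')$. In clauses the arguments are always $(w_i,w_{i+1})$ and are omitted. Using guards, we can write any clause over such expressions and the bits of the words, provided it requires at most one label for each block.

*Equality.* For every $i$ and all ordinary labels $\lambda,\lambda'$, let $d$ be the smaller of their ranks. If $d=0$, add the clause $y_i[\lambda,\lambda']$. If $d\ge1$, label $a_i$ with $\lambda$, $a_{i+1}$ with $\lambda'$, and all other blocks with the number $d-1$. Under this guard, add the two clauses expressing

$$\Bigl(\bigwedge_{j\ne i}y_j\Bigr)\land(w_i\text{ and }w_{i+1}\text{ agree in bit }d)\ \to\ y_i.\tag{3}$$

Since $m\ge3$, every $y_j$ with $j\neq i$ reads a block labelled $d-1$. So the smaller rank of its two labels is $d-1$. This yields two facts.

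**Fact 1.** If the equality clauses hold, then $y_i[\lambda,\lambda'](w,w)=1$ for all $i$, all ordinary $\lambda,\lambda'$ and all $w$.

This follows by induction on $d$, taking all words in (3) equal to $w$.

**Fact 2.** The equality clauses hold if $y_i[\lambda,\lambda'](w,w')$ is defined to mean that $w$ and $w'$ agree in their first $d$ bits.

Indeed, the premise of (3) gives agreement in the first $d-1$ bits along the path from $a_{i+1}$ around the crown to $a_i$, and it gives agreement in bit $d$ directly.

For states $\lambda,\lambda'$, let $\mathrm{Eq}(\lambda,\lambda')$ denote $y_1\land\dots\land y_{m-2}$, where $a_1$ is labelled $\lambda$, $a_{m-1}$ is labelled $\lambda'$, and any blocks between them are labelled $n$.

*Tables and rules.* For states $\lambda$ and $s\in\{1,2\}$ we abbreviate

$$\begin{aligned}
P_\lambda&=y_0[*,\lambda], & Q_\lambda&=y_{m-1}[\lambda,*], & F_s&=y_{m-1}[\#_s,*],\\
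P^\circ_\lambda&=y_0[\circ,\lambda], & Q^\circ_\lambda&=y_{m-1}[\lambda,\circ], & G_\lambda&=y_1[\lambda,\#_2].
\end{aligned}$$

Fix a state $\omega$. For every state $\lambda$, add clauses expressing

$$\mathrm{Eq}(\lambda,\omega)\to(P^\circ_\lambda\leftrightarrow Q^\circ_\omega),\qquad G_\lambda\leftrightarrow P^\circ_\lambda.\tag{4}$$

For every rule $(\kappa_1\land\dots\land\kappa_t,\sigma_1,\sigma_2,\sigma_3)$ with states $\lambda_0,\dots,\lambda_t$, identify $\alpha$ with $w_0$ and $\beta$ with $w_1$, and add

$$(F_1=\sigma_1)\to P_{\lambda_0},\tag{5a}$$

$$\mathrm{Eq}(\lambda_{j-1},\lambda_j)\land P_{\lambda_{j-1}}\land\ell\to Q_{\lambda_j}\qquad(1\le j\le t,\ \ell\in\kappa_j),\tag{5b}$$

$$\mathrm{Eq}(\lambda_j,\lambda_j)\land Q_{\lambda_j}\to P_{\lambda_j}\qquad(1\le j\le t),\tag{5c}$$

$$\neg\bigl(P_{\lambda_t}\land F_2=\sigma_2\land G_{\lambda_t}=\sigma_3\bigr).\tag{5d}$$

Every clause requires at most one label per block. In particular, (5d) gives the same label $\#_2$ to $a_2$ and $a_{m-1}$, which coincide when $m=3$. The formula has polynomial size.

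*From a solution to Skolem functions.* Let $f_1,f_2,g$ be a solution. On pairs of ordinary labels, use the definition from Fact 2. Then $\mathrm{Eq}(\lambda,\lambda')$ implies $w_1=w_{m-1}$. For all states $\lambda$, put

$$y_0[\circ,\lambda](\alpha,\beta)=y_{m-1}[\lambda,\circ](\beta,\alpha)=y_1[\lambda,\#_2](\beta,w)=g(\beta).$$

Put $y_{m-1}[\#_s,*](w,\alpha)=f_s(\alpha)$. For the state $\lambda_j$ of a rule, let $y_0[*,\lambda_j](\alpha,\beta)$ and $y_{m-1}[\lambda_j,*](\beta,\alpha)$ be 1 iff $f_1(\alpha)=\sigma_1$ and $(\alpha,\beta)$ satisfies $\kappa_1,\dots,\kappa_j$. Set all remaining values to 0.

No value is defined twice. Clauses (4) and (5a)–(5c) hold by construction, and (5d) holds because no rule is violated.

*From Skolem functions to a solution.* Given Skolem functions, define

$$f_s(\alpha)=y_{m-1}[\#_s,*](0^n,\alpha),\qquad g(\beta)=y_{m-1}[\omega,\circ](\beta,0^n).$$

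By Fact 1, $\mathrm{Eq}$ holds whenever $w_1=\dots=w_{m-1}$. The first part of (4) therefore gives $y_0[\circ,\lambda](0^n,\beta)=g(\beta)$. The second part then gives $y_1[\lambda,\#_2](\beta,w)=g(\beta)$ for all states $\lambda$ and words $w$.

Suppose that a rule is violated at $(\alpha,\beta)$. Clause (5a) with $w_{m-1}=0^n$ gives $y_0[*,\lambda_0](\alpha,\beta)=1$. Each $\kappa_j$ has a true literal. Applying (5b) and (5c) with $w_0=\alpha$ and $w_1=\dots=w_{m-1}=\beta$, we obtain $y_0[*,\lambda_t](\alpha,\beta)=1$. But then (5d) fails for $w_0=\alpha$, $w_1=\beta$ and $w_2=w_{m-1}=0^n$, a contradiction. ∎

### 5.3. Computing at a Junction

From now on $\mathcal P$ is crown-free. Fix incomparable variables $p,q$, and let $S=D_p\cap D_q$. We show that $p$ and $q$ can simulate arbitrarily many registers with scope $S$, and that other variables can supply them with inputs.

**Definition 7 (Port).** A *port* is a variable $u\in Y\setminus\{p,q\}$ with $D_u\cap D_p\subseteq S$ or $D_u\cap D_q\subseteq S$. It is *wide* if $D_u\not\subseteq S$.

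By Lemma 1(iii), every variable whose trace on $S$ differs from $S$ is a port.

**Definition 8 (Program).** A *program* is a DQBF in CNF whose universal variables are divided into sets $X_a$ for $a\in S$. Its existential variables are registers, with dependency set $X_S$, and *port variables*. Each port variable $F$ is assigned to a port $u_F$ and has dependency set $X_{D_{u_F}\cap S}$. We require that

1. at most one port variable is assigned to each port that is not wide, and
2. each clause has at most two register literals and at most one literal of a port variable.

**Lemma 7.** The truth of programs reduces to $\mathrm{DQBF}(\mathcal P)$ in logarithmic space.

*Proof.* Keep the sets $X_a$ for $a\in S$. Take one label for each existential variable and each clause of the program, and let every block outside $S$ hold a label. Let $y[t]$ be the restriction of $y\in Y$ to the assignments in which all blocks of $D_y\setminus S$ hold $t$. This is a function of $X_{D_y\cap S}$.

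Guards let us write clauses of two kinds. A clause may contain literals over $X_S$ and any expressions $y[t]$ with one common label $t$. Alternatively, it may contain $y[t]$ and $z[t']$ for arbitrary $t,t'$, provided that $D_y\cap D_z\subseteq S$. We express the following constraints.

- For each existential variable $V$ of the program, $p[V]\leftrightarrow q[V]$.
- For each port variable $F$, $p[F]\leftrightarrow u_F[F]$.
- For each clause $C$, let $r,r'$ be the variables of its register literals and $F$ its port variable, as far as these exist. Require $p[C]\leftrightarrow q[r]$ and $q[C]\leftrightarrow p[r']$. Require $u_F[C]\leftrightarrow q[F]$ if $D_{u_F}\cap D_q\subseteq S$, and $u_F[C]\leftrightarrow p[F]$ otherwise. Finally, add $C$ with $r,r',F$ replaced by $p[C],q[C],u_F[C]$.

Given Skolem functions for this instance, interpret each $V$ by $p[V]$. For a port variable $F$ this equals $u_F[F]$, so the dependency sets are respected. The equivalences show that all clauses of the program hold.

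Conversely, given Skolem functions for the program, put $p[V]=q[V]=V$, $p[C]=r$, $q[C]=r'$ and $u_F[F]=u_F[C]=F$. For $p$, $q$ and wide ports, different labels refer to disjoint parts of the truth table. For any other port all labels refer to the same table, but by condition 1 only one function is prescribed for it. So the definitions are consistent. Completed arbitrarily, they satisfy all constraints. ∎

A *port formula* has the prefix of a program without registers, subject to condition 1. Its matrix has the form $\bigwedge_j\neg\gamma_j$, where the $\gamma_j$ are arbitrary CNFs. Every CNF and every DNF can be written in this form in polynomial time.

**Lemma 8.** The truth of port formulas reduces to $\mathrm{DQBF}(\mathcal P)$ in polynomial time.

*Proof.* For each $\gamma_j=\kappa_1\land\dots\land\kappa_t$, take fresh registers $r_0,\dots,r_t$ and the clauses

$$r_0,\qquad\neg r_t,\qquad\neg r_{i-1}\lor\neg\ell\lor r_i\quad(1\le i\le t,\ \ell\in\kappa_i).$$

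For given values of the other variables, these clauses are satisfiable iff $\gamma_j$ is false. Registers depend on all universal variables, so their values can be chosen separately for each assignment. The result is a program with the same truth value, and Lemma 7 applies. ∎

### 5.4. Non-Linear and Wild Junctions

**Theorem 5.** Let $\mathcal P$ be crown-free, and let $S$ be a junction. If $S$ is not linear, then $\mathrm{DQBF}(\mathcal P)$ is PSPACE-hard. If $S$ is wild, then $\mathrm{DQBF}(\mathcal P)$ is NEXP-hard.

*Proof.* Write $T_y=D_y\cap S$. Every non-isolated vertex of $G_S$ has a trace different from $S$, so it is a port. Each rule of a table problem demands that a certain CNF be false. By Lemma 8, it thus suffices to place $\alpha,\beta$ in blocks of $S$ and to assign the unknown functions to suitable ports. Blocks of $S$ that we do not mention are empty.

Let $\{u,v\}$ be an edge of $G_S$. Place $\alpha$ in a block of $T_u\setminus T_v$ and $\beta$ in a block of $T_v\setminus T_u$. Assigning $f_1$ to $u$ and $g$ to $v$ expresses 2-TABLE. If $D_u\not\subseteq S$, then $u$ is wide. We can then assign $f_2$ to $u$ as well, which expresses 3-TABLE.

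It remains to treat a vertex $v$ with two neighbours $u_1,u_2$. We claim that the three variables can be named so that

$$T_v\not\subseteq T_{u_1}\cup T_{u_2}.\tag{6}$$

Suppose that (6) fails. Choose $b_1\in T_v\setminus T_{u_2}$ and $b_2\in T_v\setminus T_{u_1}$. Then $b_1\in T_{u_1}$ and $b_2\in T_{u_2}$, so $u_1$ and $u_2$ are adjacent. Choose $c\in T_{u_1}\setminus T_v$. If $c\in T_{u_2}$, the blocks $b_1,b_2,c$ form a crown. Hence $c\notin T_v\cup T_{u_2}$, and exchanging the names $v$ and $u_1$ establishes (6).

Place $\beta$ in a block witnessing (6), and assign $g$ to $v$. For $i=1,2$, choose $a_i\in T_{u_i}\setminus T_v$ and assign $f_i$ to $u_i$. Place $\alpha$ in $a_1$. If $a_1=a_2$, we have expressed 3-TABLE.

Otherwise, place a second vector $\alpha'$ in $a_2$, and add the clauses for $\alpha=\alpha'$ to the CNF of every rule. A solution of the table problem gives Skolem functions $f_1(\alpha),f_2(\alpha'),g(\beta)$. Conversely, the restrictions of Skolem functions to $\alpha=\alpha'$ form a solution. ∎

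### 5.5. Chains of Linear Junctions

**Theorem 6.** The lower bounds in Theorem 2(c) hold.

*Proof.* A propositional 2-CNF is a program that consists of registers only. So Lemma 7 gives NL-hardness.

For the other cases, Definition 5 gives junctions $S_{\min}=S_1\subsetneq\dots\subsetneq S_r=S$ such that $S$ is maximal and $h=2(r-1)+h(S)$. We look for wide ports whose traces on $S$ are these junctions.

Suppose first that $h(S)=1$. Among the variables whose scopes contain $S$, there are two different incomparable pairs. By maximality of $S$, the scopes of every incomparable pair among these variables intersect exactly in $S$. We claim that one of these variables is incomparable with two others. If not, we have disjoint incomparable pairs $\{p,q\}$ and $\{p',q'\}$ such that $p'$ and $q'$ are each comparable with both $p$ and $q$. The scopes of $p'$ and $q'$ properly contain $S$, so both must contain $D_p\cup D_q$. Their intersection is then a larger junction, a contradiction.

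So we can choose $p$ incomparable with two variables $q$ and $u_r$ such that $D_p\cap D_q=D_p\cap D_{u_r}=S$. Then $u_r$ is a wide port with trace $S$. If $h(S)=0$, let $p,q$ be the unique incomparable pair for $S$.

For $i<r$, write $S_i=D_u\cap D_v$ with $u,v$ incomparable. Since $S$ is linear, the traces of $u$ and $v$ on $S$ are comparable. Their intersection is $S_i$, so one of them equals $S_i$. Call the corresponding variable $u_i$. It is a port because $S_i\ne S$. It is wide because its scope properly contains its trace $S_i$.

Now consider a QBF with prefix

$$\forall W_1\,\exists Z_1\,\forall W_2\,\exists Z_2\dots\forall W_r\,\exists Z_r .$$

Omit $\forall W_1$ if $S_1=\emptyset$. If $h(S)=0$, omit $\exists Z_r$ and take a DNF matrix; otherwise take a CNF matrix. Evaluating such QBFs is $\Pi^p_{h+1}$-complete if $S_1\neq\emptyset$. It is $\Sigma_h^p$-complete if $S_1=\emptyset$ and $h\ge1$.

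Place $W_i$ in a block of $S_i\setminus S_{i-1}$, where $S_0=\emptyset$, and assign the variables of $Z_i$ to $u_i$. These variables then depend on exactly $W_1\cup\dots\cup W_i$. So the QBF is a port formula, and Lemma 8 applies. ∎

Theorems 3–6 together prove Theorem 2.

## 6. Conclusions

We have determined the complexity of DQBF in CNF for every fixed dependency pattern. In particular, three existential variables already give NEXP-completeness. For every pattern without a crown or a wild junction, quantifier localization and local elimination yield a tree whose evaluation matches the lower bound.

The normalization is polynomial for each pattern, but the degree of our bound grows exponentially with the number of removable variables. We do not know whether this can be avoided. Our reductions also use clauses of logarithmic width to address labels, so the classification for clauses of bounded width is a separate question.

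## Appendix A. Proof of Lemma 1

(i) Let $E,E'\in\mathcal L$, and let $W$ be the set of variables whose scope contains $E$ or $E'$. Each member of $\mathcal L$ is the intersection of the scopes containing it, so $E\cap E'=\bigcap_{y\in W}D_y$. Choose a minimal nonempty $W'\subseteq W$ with the same intersection.

Suppose that $|W'|\ge3$. For each $y\in W'$, some block is missing from $D_y$ but belongs to the scopes of all other members of $W'$. Three such variables and their blocks form a crown, which is impossible.

If $|W'|=2$, its members are incomparable by minimality, so $E\cap E'$ is a junction. If $W'=\{y\}$, then $E\cap E'=D_y$ contains $E$ or $E'$, so $E$ and $E'$ are comparable.

(ii) We first show that adding the intersection $D\cap D'$ of two members to a crown-free family creates no crown. A new crown would use the new set exactly once, say as $E_{m-1}$. Both $D$ and $D'$ then contain $a_0$ and $a_{m-1}$, and one of them, say $D$, misses $a_1$. Let $j\ge2$ be least with $a_j\in D$. Then $E_0,\dots,E_{j-1},D$ form a crown on $a_0,\dots,a_j$ in the old family, a contradiction.

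Adding the junctions one at a time shows that $\mathcal L$, and hence $\mathcal M$, is crown-free. Take $E$ from Theorem 1, and choose $E'\in\mathcal M\setminus\{E\}$ with $E\cap E'$ largest.

(iii) Otherwise there are blocks $b\in S\setminus D_u$, $c\in(D_u\cap D_p)\setminus S$ and $d\in(D_u\cap D_q)\setminus S$. Since $c\notin D_q$ and $d\notin D_p$, the scopes of $p,u,q$ form a crown on $b,c,d$. ∎

## Appendix B. Proof of Lemma 2

Fix a junction $S$ and write $T_y=D_y\cap S$. Every member of $\mathcal L$ contained in $S$ has the form $T_y\cap T_z$, possibly with $y=z$. So it is a trace, or it is the intersection of the traces of two adjacent vertices of $G_S$.

**Fact 3.** If $\{y,z\}$ is an edge of $G_S$, then $B=T_y\cap T_z$ is comparable with every member of $\mathcal L$ contained in $S$.

To see this, let $w\notin\{y,z\}$. By tameness, $T_w$ is comparable with both $T_y$ and $T_z$. Hence $T_w\subseteq B$ or $T_w\supseteq T_y\cup T_z$. Thus every trace is comparable with $B$, and so is every intersection of traces.

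(i) By Fact 3, two incomparable members of $\mathcal L$ inside $S$ must be traces $T_u$ and $T_v$. Then $\{u,v\}$ is an edge, and tameness gives $T_u=D_u$ and $T_v=D_v$.

(ii) Let $\{u,v\}$ be an edge of $G_S$, so that $T_u=D_u$ and $T_v=D_v$. No variable $w\ne u$ has $T_w=T_u$, as it would be a second neighbour of $v$. In particular, no other variable has scope $D_u$.

Suppose that $D_u=D_y\cap D_z$ with $y,z$ incomparable. Then $D_u=T_y\cap T_z$. Since $D_u$ is incomparable with $D_v$, Fact 3 shows that $\{y,z\}$ is not an edge. So $T_u$ equals $T_y$ or $T_z$, which means $u\in\{y,z\}$. This is impossible, because $D_y\cap D_z$ is a proper subset of both $D_y$ and $D_z$. Hence $D_u$ is not a junction.

By the proof of (i) and the degree bound, every member of $\mathcal L\setminus\{D_u,D_v\}$ inside $S$ is comparable with both $D_u$ and $D_v$. It therefore lies in both or contains both. This settles the case $E\subsetneq D_u$.

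Now let $E\supsetneq D_u$. If $E\cap S=D_u$, then $E$ and $S$ are incomparable, since both properly contain $D_u$. By Lemma 1(i), $D_u$ would then be a junction. So $E\cap S$ is a member of $\mathcal L$ inside $S$ that properly contains $D_u$, and hence it contains $D_v$. The same arguments apply with $u$ and $v$ exchanged.

Finally, let $u$ be adjacent to $v'$ in $G_{S'}$. Then $S'\supsetneq D_u$, so $S'\supseteq D_v$ by the previous paragraph. Thus $\{u,v\}$ is also an edge of $G_{S'}$, and $v'=v$. ∎

## Appendix C. Proof of Lemma 5

Since $h(S)=0$, the junction $S$ is maximal. Let $\{p,q\}$ be the incomparable pair with $D_p\cap D_q=S$. By maximality, it is the only incomparable pair among the variables of $Y$ whose scopes contain $S$. Every other such variable is comparable with both $p$ and $q$. It therefore has scope $S$ or belongs to

$$Z=\{z\in Y: D_z\supseteq D_p\cup D_q\}.$$

A register whose scope contains $S$ has scope exactly $S$. The variables $p$, $q$ and those of $Z$ are removable, and all of $Z$ is eliminated before $p$ and $q$.

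Call a literal *marked* if its variable is $p$, $q$ or a register with scope $S$. We show that every non-tautological clause arising in the algorithm satisfies the following invariant.

> The clause has at most two marked literals, and it does not contain both a variable of $Z$ and a register with scope $S$.

The input has no registers, so the invariant holds initially. It is preserved by reduction, and by any splitting step whose new register has a scope other than $S$.

Consider a splitting step with $E\cap E'=S$. Then $E$ and $E'$ are incomparable scopes containing $S$, so they are $D_p$ and $D_q$. No variables other than $p$ and $q$ have these scopes. The clause thus contains $p$ and $q$, and therefore no further marked literal. It contains no variable of $Z$, because $D_p$ is one of its maximal scopes. Each of the two new clauses receives one of $p,q$ and the new register, so the invariant is preserved.

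It remains to consider the elimination of a variable $y$. Variables with scope $S$ are not removable, so there are three cases.

- If $S\not\subseteq D_y$, the clauses being resolved are determined by $D_y$ and have no marked literals. The same holds for the resolvents.
- If $y\in Z$, the clauses being resolved have no register with scope $S$. The marked literals of a non-tautological resolvent are at most one literal of $p$ and one of $q$.
- If $y\in\{p,q\}$, no variable of $Z$ is left. Each parent clause contributes at most one marked literal to a resolvent.

This proves the invariant, and the lemma follows. ∎

## Appendix D. Proof of Lemma 6

We may let $\beta$ be shorter than $\alpha$. Padding it with variables that occur in no rule does not affect solvability, since a solution can be restricted to the all-zero padding.

*3-TABLE.* We reduce from oracle-3-satisfiability, which is NEXP-complete [21]. Its input is a Boolean formula $B(z,b_1,b_2,b_3,t_1,t_2,t_3)$, where $z$ is a vector of variables, the $b_i$ are vectors of a common length $s$, and the $t_i$ are single variables. It asks for a function $g:\{0,1\}^s\to\{0,1\}$ such that $B(z,b_1,b_2,b_3,g(b_1),g(b_2),g(b_3))$ holds for all $z,b_1,b_2,b_3$.

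The Tseitin transformation gives a CNF $\tau$ with auxiliary variables $w$ such that $\exists w\,\tau$ is equivalent to $\neg B$. Put $\alpha=(b_1,b_2,z,w)$ and $\beta=b_3$. For every $\sigma=(\sigma_1,\sigma_2,\sigma_3)\in\{0,1\}^3$, take the following rules:

- $(\beta=b_i,\ \sigma)$ for each $i\in\{1,2\}$ with $\sigma_i\ne\sigma_3$, where the equality is written as a CNF;
- $(\tau_\sigma,\ \sigma)$, where $\tau_\sigma$ is $\tau$ with $\sigma$ substituted for $(t_1,t_2,t_3)$.

The rules of the first kind say exactly that $f_i(\alpha)=g(b_i)$ for all $\alpha$. Given this, the rules of the second kind say that $g$ has the required property.

*2-TABLE.* Take a deterministic polynomial-space machine with a unique accepting configuration, together with an input. Encode configurations as bit vectors. Let $\tau(c,c',w)$ be a CNF such that $\exists w\,\tau$ expresses that $c'$ is the successor configuration of $c$. Put $\alpha=(c,w)$ and $\beta=c'$.

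As above, rules enforce $f_1(\alpha)=g(c)$. Further rules forbid $g(\beta)=0$ when $\beta$ is the initial configuration, and forbid $g(\beta)=1$ when $\beta$ is the accepting configuration. A last rule forbids $\tau\land f_1(\alpha)=1\land g(\beta)=0$.

Solutions correspond to sets that contain the initial configuration, are closed under the successor relation, and avoid the accepting configuration. Such a set exists iff the machine does not accept. Since PSPACE is closed under complement, 2-TABLE is PSPACE-hard. ∎
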